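\documentclass{llncs}

\usepackage{amsmath,amssymb,graphicx}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\pred}[1]{\mathsf{#1}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\Entl}{\mathsf{Entl}}
\newcommand{\Bnd}{\mathsf{Bnd}}
\newcommand{\EXP}[1]{\ensuremath{#1\mathsf{EXP}}}
\newcommand{\poly}{\mathit{poly}}
\newcommand{\inter}{\mathrm{inter}}
\newcommand{\calls}{\mathrm{calls}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\edge}[2]{({#1}\!\to\!{#2})}
\newcommand{\bigsep}{\mathop{\scalebox{1.7}{\raisebox{-0.2ex}{$\ast$}}}\nolimits}
\newcommand{\init}{\mathit{init}}
\newcommand{\wait}{\mathit{wait}}
\newcommand{\done}{\mathit{done}}
\newcommand{\any}{\mathord{?}}

\begin{document}

\title{Entailment in a Logic for Reconfigurable Distributed Systems: a Direct Proof}
\author{Claude}
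\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bozga, Bueri and Iosif identified a fragment of a resource logic for
reconfigurable distributed systems in which entailment between inductive
predicates is decidable. Their proof bounds the degree of the models, encodes
the models as heaps and calls a decision procedure for Separation Logic. It
places the problem in \EXP{2}, \EXP{3} or \EXP{4}, depending on which arities
are bounded. We give a short, self-contained proof. Two derivations of one
configuration are compared by adding up their local differences, and a tree
automaton checks that the sum cancels. This yields \EXP{2} in every case, with
no assumption on the degree. A direct reduction from alternating Turing
machines gives the matching lower bound.
\end{abstract}

\section{Introduction}

A reconfigurable distributed system gains and loses processes and channels
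while it runs. A correctness proof for such a system has to describe networks
of arbitrary size, and has to check, at each use of the rule of consequence,
that one description implies another. The Configuration Logic studied by Bozga,
Bueri and Iosif \cite{BBI22} describes networks by inductive predicates, in the
manner of Separation Logic \cite{Reynolds02}. Entailment between its predicates
is undecidable in general.

The main theorem of \cite{BBI22} concerns rules that are \emph{progressing},
\emph{connected} and \emph{e-restricted}, and left-hand sides whose models have
bounded degree. It states that entailment is in \EXP{2} if the arities of
predicates and the sizes of interactions are both bounded, in \EXP{3} if only
the latter are, and in \EXP{4} in general, and that it is \EXP{2}-hard in the
last two cases.

This paper proves that theorem directly. The upper bound
(\S\ref{sec:entailment}) consists of one counting argument and one finite tree
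automaton. It gives \EXP{2} in all three cases and uses neither
e-restrictedness nor a bound on the degree. Thus it also closes the complexity
gaps of \cite{BBI22} and removes the degree assumption, both of which were left
there for future work. The lower bound (\S\ref{sec:hardness}) is proved under
all the hypotheses of the theorem. The only result that we import is the
characterization of \EXP{2} by alternating exponential space \cite{CKS81}.

\subsection{Motivating Example}
\label{sec:example}

Let $[x]$ denote a component and $\edge{x}{y}$ a channel from $x$ to $y$. The
rules below define rings twice, by walking around them in opposite directions:
\begin{align*}
\A(x) &\leftarrow \exists y\exists z~.~[x] * \edge{x}{y} * \edge{z}{x} * \pred{Fwd}(y,z)\\
\B(x) &\leftarrow \exists y\exists z~.~[x] * \edge{x}{y} * \edge{z}{x} * \pred{Bwd}(z,y)\\
\pred{Fwd}(x_1,x_2) &\leftarrow [x_1] * x_1=x_2 ~\mid~ \exists y~.~[x_1] * \edge{x_1}{y} * \pred{Fwd}(y,x_2)\\
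\pred{Bwd}(x_1,x_2) &\leftarrow [x_1] * x_1=x_2 ~\mid~ \exists y~.~[x_1] * \edge{y}{x_1} * \pred{Bwd}(y,x_2)
\end{align*}
On a ring $c_0\to c_1\to\dots\to c_r\to c_0$, the derivations of $\A(c_0)$ and
$\B(c_0)$ both apply one rule at each component, but in different orders. At
each component, form the following sum: the channels created there by the
$\B$-derivation, minus those created by the $\A$-derivation, plus the predicate
atoms that the $\B$-derivation calls, minus the one that it unfolds. Now add
these sums over a subtree $c_i,\dots,c_r$ of the $\A$-derivation, where
$i\geq2$. However large the subtree is, only three terms remain:
\[\edge{c_{i-1}}{c_i}+\pred{Bwd}(c_{i-1},c_1)-\pred{Bwd}(c_r,c_1).\]
They come from $c_i$ and $c_r$, the arguments of the atom $\pred{Fwd}(c_i,c_r)$
that the subtree derives. We show that this always happens. An automaton
reading the $\A$-derivation can therefore guess the $\B$-derivation rule by
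rule, and needs to remember only a short sum.

\subsection{Related Work}

The proof in \cite{BBI22} has three stages. It computes a bound on the degree
of the models, using an abstract domain developed for satisfiability. It then
encodes configurations of that degree as heaps, and translates the rules.
Finally, it applies the decision procedure of Echenim, Iosif and Peltier for
Separation Logic \cite{EIP21a,EIP21b}. We need none of these stages. Our
Lemma~\ref{lem:below} refines the observation of \cite{BBI22} that, under
progress, all parameters denote present components.

Progress and connectivity go back to Iosif, Rogalewicz and Simacek
\cite{IRS13}, who proved decidability through monadic second-order logic.
Chimes, Iosif and Zuleger \cite{CIZ24} follow that route for related graph
grammars, with no bound on the degree. Tree automata were used for a local
fragment of Separation Logic in \cite{IRV14}. Closest to our upper bound are
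the doubly exponential procedures of Matheja, Pagel and Zuleger \cite{MPZ23}
and of \cite{EIP21a}. They summarize the pieces into which a subheap cuts a
derivation of the right-hand side, and they rely on connectivity to keep the
pieces few. Lemma~\ref{lem:complete} is a version of that idea. Their summaries
are quantified formul{\ae}, which come with a calculus for composing them; ours
are sums, and composition is addition. Those procedures cover heaps that lie
outside the fragment treated here.

Two other ingredients are classical. Derivations are described by balance
equations and a connectivity condition in work on Parikh images
\cite{Esparza97,VSS05}. Replacing tuples of data values by their finitely many
types is the standard treatment of register automata \cite{KF94,BKL14}.

For the lower bound, \cite{BBI22} translates the hard Separation Logic
instances of \cite{EIP20} atom by atom. Such a translation does not by itself
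ensure the hypotheses of the theorem. For instance, the rule
$p(x,y)\leftarrow x\mapsto(y)$ is progressing in Separation Logic, whereas its
image passes $y$ to no predicate atom, contrary to Def.~\ref{def:pcr} below. We
give a direct reduction instead. As in \cite{EIP20}, the left-hand side
generates candidate computations and the right-hand side recognizes the faulty
ones. Looking for a fault at exponential distance goes back to Meyer and
Stockmeyer \cite{MS72}.

\section{Definitions}

We recall the setting of \cite{BBI22}. We write $[i,j]$ for the set of integers
from $i$ to $j$, and $\bar x$ for a tuple $(x_1,x_2,\dots)$.

\subsection{Configurations}

Fix a countably infinite set $\mathbb{C}$ of \emph{components} and finite
nonempty sets $\mathcal{P}$ of \emph{ports} and $\mathcal{Q}$ of \emph{states}.
An \emph{interaction} of \emph{size} $j\geq1$ is a sequence
$(c_1,p_1,\dots,c_j,p_j)$, where the $p_i$ are ports and the $c_i$, its
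\emph{members}, are pairwise distinct components.

\begin{definition}
A \emph{configuration} $\gamma=(\mathcal{C},\mathcal{I},\varrho)$ consists of a
finite set $\mathcal{C}$ of \emph{present} components, a finite set
$\mathcal{I}$ of interactions, and a \emph{state map}
$\varrho:\mathbb{C}\to\mathcal{Q}$ that takes each value infinitely often. Its
\emph{degree} is the largest number of interactions of $\mathcal{I}$ that have
a member in common.
\end{definition}

\subsection{Configuration Logic}

Formul{\ae} are given by the following grammar, where $\A$ ranges over
predicates and $\#\A$ is the arity of $\A$:
\begin{align*}
\phi ::={}& \emp \mid [x] \mid \langle x_1.p_1,\dots,x_j.p_j\rangle \mid x@q \mid x=y \mid x\neq y\\
&\mid \A(x_1,\dots,x_{\#\A}) \mid \phi*\phi \mid \exists x~.~\phi
\end{align*}
A \emph{set of inductive definitions} (SID) $\Delta$ is a finite set of rules
\begin{equation}\label{eq:rule}
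\A(x_1,\dots,x_{\#\A})\leftarrow\exists\bar y~.~\phi*\B_1(\bar z^1)*\dots*\B_h(\bar z^h),
\end{equation}
where $\phi$ has no quantifiers or predicates, and the \emph{parameters}
$x_1,\dots,x_{\#\A}$ are distinct and include all free variables of the body.

Satisfaction $(\mathcal{C},\mathcal{I},\varrho)\models^\nu_\Delta\phi$, for a
map $\nu$ from variables to components, is the least relation with the
following properties. The atom $[x]$ holds if $\mathcal{C}=\{\nu(x)\}$ and
$\mathcal{I}=\emptyset$. The \emph{interaction atom}
$\langle x_1.p_1,\dots,x_j.p_j\rangle$ holds if $\mathcal{C}=\emptyset$ and
$\mathcal{I}=\{(\nu(x_1),p_1,\dots,\nu(x_j),p_j)\}$. The atom $\emp$ holds if
$\mathcal{C}=\mathcal{I}=\emptyset$. The \emph{pure} atoms $x@q$, $x=y$ and
$x\neq y$ hold if $\emp$ does and, respectively, $\varrho(\nu(x))=q$,
$\nu(x)=\nu(y)$ and $\nu(x)\neq\nu(y)$. The formula $\phi_1*\phi_2$ holds if
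$\mathcal{C}$ and $\mathcal{I}$ can each be split into two disjoint parts so
that the $i$-th parts, with the same $\varrho$, satisfy $\phi_i$. Quantifiers
range over $\mathbb{C}$. A predicate atom holds if the body of one of its rules
does, with the arguments substituted for the parameters.

\subsection{Decision Problems}

\begin{definition}
The problem $\Entl[\Delta,\A,\B]$ asks whether every $\gamma$ and $\nu$ that
satisfy $\A(x_1,\dots,x_{\#\A})$ also satisfy
$\exists x_{\#\A+1}\dots\exists x_{\#\B}~.~\B(x_1,\dots,x_{\#\B})$, the prefix
being empty if $\#\B\leq\#\A$. The problem $\Bnd[\Delta,\A]$ asks whether the
models of $\A$ have bounded degree.
\end{definition}
We write $\Entl^{k,\ell}$ for the restriction to predicates of arity at most
$k$ and interactions of size at most $\ell$, where $k$ and $\ell$ may be
$\infty$.

The \emph{profile} of $\Delta$ is the largest choice of a set of positions for
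each predicate such that, in every rule, each argument in a chosen position of
the body is a parameter in a chosen position of the head. It will play no role
in the proofs.

\begin{definition}[\cite{BBI22}]\label{def:pcr}
The rule (\ref{eq:rule}) is:
\begin{enumerate}
\item \emph{progressing} if $\phi=[x_1]*\psi$, where $\psi$ is made of
  (dis)equalities and of interaction atoms containing $x_1$, and the variables
  in $\bar z^1,\dots,\bar z^h$ are exactly $x_2,\dots,x_{\#\A}$ and $\bar y$;
\item \emph{connected} if the first argument of each $\B_i$ shares an
  interaction atom with $x_1$ or with a parameter in the profile;
\item \emph{e-restricted} if each disequality contains a parameter in the
  profile.
\end{enumerate}
\end{definition}

We prove the upper bound for a larger class. It allows state atoms and base
rules such as those of \S\ref{sec:example}, which also occur in the examples of
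\cite{BBI22}.

\begin{definition}\label{def:rooted}
The rule (\ref{eq:rule}) is \emph{rooted} if:
\begin{enumerate}
\item[(R1)] $\phi=[x_1]*\psi$, where $\psi$ is made of pure atoms and of
  interaction atoms containing $x_1$;
\item[(R2)] each variable other than $x_1$ is an argument of some $\B_i$ or is
  equated to $x_1$ in $\psi$;
\item[(R3)] the first argument of each $\B_i$ occurs in an interaction atom of
  $\psi$.
\end{enumerate}
\end{definition}
An SID has one of these properties if all its rules do. Every progressing and
connected SID is rooted. The degree of the models need not be bounded: add
$\edge{x_2}{x_1}$ to the recursive rule for $\pred{Fwd}$.

\section{Entailment}
\label{sec:entailment}

Let $\Delta$ be rooted and let $n$ be the size of the input. Thus $n$ bounds
the number of atoms in a rule, head included, and the length of each atom.

\subsection{Derivations}

Given a state map, an \emph{instance} of a rule replaces its parameters and
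quantified variables by components, in such a way that its pure atoms are true
and its interaction atoms become pairwise distinct interactions. An instance
has a \emph{head}, a list of \emph{calls} (the predicate atoms of its body) and
a set of interactions. Its \emph{site} is the value of $x_1$.

\begin{definition}
A \emph{derivation} is a finite ordered tree, labeled by instances with
pairwise distinct sites, in which the calls of each node are the heads of its
children. It \emph{derives} the head of its root. Its \emph{skeleton} is the
same tree, with each instance replaced by its rule and the state of its site.
\end{definition}

\begin{lemma}\label{lem:below}
In a derivation, the value of a variable $x$ at a node $u$ is the site of a
node $v$ in the subtree of $u$. This value is an argument of the head of every
node on the path from $u$ to $v$, except possibly $u$. The position of $v$ is
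determined by $x$, $u$ and the skeleton.
\end{lemma}
\begin{proof}
By induction on the height of $u$. If $x$ is $x_1$ or is equated to $x_1$, take
$v=u$. Otherwise, by (R2), $x$ occurs in a predicate atom, say first as the
$j$-th argument of $\B_i$. Its value is then that of the parameter $x_j$ at the
$i$-th child of $u$, and the induction hypothesis applies there. \qed
\end{proof}

We identify the nodes of a derivation with their sites. By (R1) and
Lemma~\ref{lem:below}, an interaction listed at $u$ has $u$ as a member, and
all its members lie in the subtree of $u$. So it is listed at no other node,
and we call $u$ its \emph{owner}. The sites and interactions of a derivation
$s$ therefore meet the disjointness requirements of $*$, and they form a
configuration $\gamma(s)$. Unfolding the semantics, we see that
$\gamma\models^\nu_\Delta\A(\bar x)$ if and only if $\gamma=\gamma(s)$ for some
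derivation $s$ of $\A(\nu(\bar x))$.

Two atoms $\A(\bar a)$ and $\B(\bar b)$ \emph{agree} if $a_i=b_i$ for all
$i\leq\min(\#\A,\#\B)$. A derivation $s$ \emph{satisfies} $\B$ if
$\gamma(s)=\gamma(t)$ for some derivation $t$ of a $\B$-atom that agrees with
the atom derived by $s$. The entailment asks whether every derivation of an
$\A$-atom satisfies $\B$.

By Lemma~\ref{lem:below}, derivations with the same skeleton differ only by a
\emph{renaming}, that is, a state-preserving bijection between their sites.
Hence \emph{whether a derivation satisfies $\B$ depends only on its skeleton}.
In particular, we may work with a single state map. We identify $\mathbb{C}$
with the rationals, and fix a state map for which the components in each state
form a dense set. Every derivation can be renamed into this setting.

\subsection{Certificates}

Distinctness of sites is a global condition. We make it local by giving each
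call its own interval of components. A \emph{bracketed atom} is a predicate
atom over components, paired with a nonempty open interval with rational
endpoints. A \emph{bracketed instance} is an instance whose head and calls are
bracketed, in such a way that the singleton of the site and the intervals of
the calls are pairwise disjoint subsets of the interval of the head.

A \emph{sum} is a formal integer combination of interactions and bracketed
atoms, each of the shape of some atom of $\Delta$. Its \emph{length} is the
total of the absolute values of its coefficients. For an instance $s$ and a
bracketed instance $t$, let
\[w(s,t)=\inter(t)-\inter(s)+\calls(t)-\head(t),\]
where $\inter$ and $\calls$ add up the interactions and the calls of an
instance. This sum has length at most $2n$.

\begin{definition}\label{def:certificate}
A \emph{$\B$-certificate} is a finite ordered tree in which each node $u$
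carries an instance $s_u$, a bracketed instance $t_u$ with the same site, and a
sum $f_u$ of length at most $2n^2$. Writing $u_1,\dots,u_h$ for the children of
$u$, we require that:
\begin{enumerate}
\item[(C1)] the calls of $s_u$ are the heads of $s_{u_1},\dots,s_{u_h}$;
\item[(C2)] $f_u=w(s_u,t_u)+f_{u_1}+\dots+f_{u_h}$;
\item[(C3)] at the root, $\head(s_u)$ is an $\A$-atom and $f_u=-\beta$, for a
  bracketed $\B$-atom $\beta$ that agrees with it.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sound}
The instances $s_u$ of a $\B$-certificate form a derivation that satisfies
$\B$.
\end{lemma}
\begin{proof}
Adding (C2) over all nodes gives $\sum_u w(s_u,t_u)=-\beta$, that is,
\[\sum_u\inter(t_u)=\sum_u\inter(s_u)
\qquad\text{and}\qquad
\sum_u\head(t_u)=\beta+\sum_u\calls(t_u).\]
By the second equation, we can set aside one instance $t_u$ with head $\beta$
and pair the heads of all the others bijectively with equal calls. Make each of
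these instances a child of the instance whose call it is paired with. The
interval of a child is a proper subset of that of its parent, so there is no
cycle, and we obtain a tree $t$ whose root has head $\beta$.

The sites in a subtree of $t$ lie in the interval of its root. The intervals of
the children of a node are disjoint and avoid the site of that node. Hence all
sites are distinct, and $t$ is a derivation once the brackets are erased. The
$s_u$ have the same sites, so by (C1) they form a derivation $s$. By the first
equation, $\gamma(s)=\gamma(t)$. \qed
\end{proof}

\begin{lemma}\label{lem:complete}
If a derivation $s$ of an $\A$-atom satisfies $\B$, then a renaming of $s$
extends to a $\B$-certificate.
\end{lemma}
\begin{proof}
Let $t$ witness that $s$ satisfies $\B$. Give the root of $t$ any interval.
Going down $t$, choose in the interval of each node a new site with the right
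state, and disjoint subintervals for the children that avoid this site. Apply
the resulting renaming to both $s$ and $t$. Now $t$ is bracketed; let $\beta$
be the head of its root.

For a present component $c$, let $s_c$ and $t_c$ be the instances with site
$c$, and let $w_c=w(s_c,t_c)$. For a node $u$ of $s$ with subtree $U$, put
$f_u=\sum_{c\in U}w_c$. Then (C1) and (C2) hold. Apart from the term $-\beta$
at the root of $t$, the terms of the $w_c$ cancel in pairs:
\begin{itemize}
\item each interaction occurs, with opposite signs, at its owner in $s$ and at
  its owner in $t$;
\item each call of $t$ occurs, with opposite signs, at a node and at one of its
  children in $t$.
\end{itemize}
This proves (C3). Moreover, the two nodes of each pair are members of a common
interaction. This is clear in the first case, and follows from (R1) and (R3) in
the second.

It remains to bound the length of $f_u$ when $u$ is not the root. Since the
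derived atoms agree, $s$ and $t$ have the same root, and it lies outside $U$.
So a term of $w_c$, with $c\in U$, can survive in $f_u$ only if $c$ shares an
interaction with some $d\notin U$. The owner of this interaction in $s$ has $d$
in its subtree, so the owner lies outside $U$, and the path from it down to $c$
passes through $u$. By Lemma~\ref{lem:below}, $c$ is an argument of
$\head(s_u)$. There are at most $n$ such components $c$, and each contributes
at most $2n$ terms. \qed
\end{proof}

\subsection{Tree Automata}

The conditions on a certificate are local, and they depend only on the order
and the states of the rationals involved. A finite automaton can therefore
check them. By the skeleton of a certificate we mean that of its instances
$s_u$.

\begin{lemma}\label{lem:automaton}
One can build in time $2^{\poly(n)}$ a nondeterministic finite tree automaton
$\aut_\B$ that accepts exactly the skeletons of $\B$-certificates.
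\end{lemma}
\begin{proof}
An \emph{interface} is a pair $(\alpha,f)$ of a predicate atom over components
and a sum of length at most $2n^2$. A \emph{step} is a tuple
$(s,t,f,f_1,\dots,f_h)$, where $s$ is an instance with calls
$\alpha_1,\dots,\alpha_h$, $t$ is a bracketed instance with the same site, and
$f,f_1,\dots,f_h$ are sums of length at most $2n^2$ with
$f=w(s,t)+f_1+\dots+f_h$. The \emph{upper} interface of the step is
$(\head(s),f)$, and its \emph{lower} interfaces are the $(\alpha_i,f_i)$.

A \emph{similarity} is an increasing, state-preserving map defined on a finite
set of rationals. It acts on components and on endpoints of intervals, sends
steps to steps, and preserves (C3). By density, it extends to any larger finite
set. Two objects are \emph{similar} if a similarity sends one to the other. An
interface or a step has $\poly(n)$ symbols, and its similarity class is
described by replacing each rational in it by its rank and its state. So these
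classes can be listed in time $2^{\poly(n)}$.

The automaton works top-down. Its states are the classes of interfaces, and the
initial ones are those that satisfy (C3). Each step gives a transition, which
reads the rule of $s$ and the state of its site, and leads from the class of
the upper interface to the classes of the lower ones. Similar steps give the
same transition. Steps with $h=0$ give the transitions at the leaves.

A certificate gives a run on its skeleton, by taking the class of
$(\head(s_u),f_u)$ at each node $u$. Conversely, given a run, choose an
interface in the class at the root and proceed downward. Suppose that a node
has received an interface in its class. The transition used there comes from a
step whose upper interface is similar to the received one. Extend this
similarity to the whole step. The image is a step that reads the same letter,
whose upper interface is exactly the received one, and whose lower interfaces
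lie in the classes of the children. Pass these to the children. The steps
obtained in this way form a certificate with the given skeleton. \qed
\end{proof}

We can now conclude, by using this construction twice.

\begin{theorem}\label{thm:upper}
For rooted SIDs, $\Entl[\Delta,\A,\B]$ is in \EXP{2}.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:sound}--\ref{lem:automaton}, $\aut_\B$ accepts the skeletons
of those derivations of $\A$-atoms that satisfy $\B$. Every such derivation
satisfies $\A$, so the same construction with $\A$ in place of $\B$ gives an
automaton $\aut_\A$ for the skeletons of all derivations of $\A$-atoms. Since
satisfying $\B$ depends only on the skeleton, the entailment holds if and only
if $\lang(\aut_\A)\subseteq\lang(\aut_\B)$.

This inclusion is decided by the subset construction. Associate with a tree the
pair of the sets of states from which the two automata have a run on it. The
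pair is computed from the root letter and the pairs of the at most $n$
immediate subtrees. There are $2^{2^{\poly(n)}}$ pairs, so those that occur can
be found by saturation in doubly exponential time. Inclusion fails exactly when
one of them contains an initial state of $\aut_\A$ and none of $\aut_\B$. \qed
\end{proof}

\section{Hardness}
\label{sec:hardness}

We let $\A$ generate the candidate computations of an alternating machine, and
let $\B$ follow one branch in search of a fault. To do so, $\B$ needs a binary
counter, which it keeps in the order of its arguments.

\subsection{Cyclic Machines}

A \emph{cyclic machine} $M$ has a finite set $S$ of control states containing
$q_0$ and $q_f$, an alphabet $\Gamma$ containing a blank $\Box$, a set of
transitions $T\subseteq S\times\Gamma\times\Gamma\times S\times S$, and an
integer $m\geq1$ written in unary. Let $N=2^m$.

A \emph{trace} is a finite tree labeled by control states, with $q_0$ at the
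root and $q_f$ at the leaves. Each inner node has two children and carries a
transition $(q,a,b,q',q'')$, where $q$ is its label and $q',q''$ are the labels
of its children. This node \emph{reads} $a$ and \emph{writes} $b$. An inner
node at depth $d$ is \emph{faulty} if $d<N$ and it does not read $\Box$, or if
$d\geq N$ and it does not read what its ancestor at depth $d-N$ wrote. The
machine \emph{accepts} if some trace has no faulty node.

\begin{lemma}\label{lem:machine}
Deciding whether a cyclic machine accepts is \EXP{2}-hard.
\end{lemma}
\begin{proof}
Every language in \EXP{2} is accepted by an alternating Turing machine in space
$2^{\poly}$ \cite{CKS81}. We may assume that its universal steps have two
outcomes, which differ only in the control state. Store the input in the
control, so that the tape starts blank, and close the tape into a circle of $N$
cells, with $N$ above the space bound. A cyclic machine is just an alternating
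machine on this circle whose head always moves right: the choice of a
transition is existential, and the branching into $q'$ and $q''$ is universal,
with $q'=q''$ allowed.

To simulate writing $b$ and moving left, write a special marker and keep $b$ in
the control. Then exchange the symbol in the control with the symbol on the
tape, cell after cell, until the marker is read. The contents of the tape have
now been rotated by one cell, and the control holds the symbol that was to the
left of the marker. Continue as if that symbol had been read. \qed
\end{proof}

Faults are found by a nondeterministic \emph{checker}. It has a \emph{mode} in
$\{\init,\wait,\done\}\cup\Gamma$ and an $m$-bit counter, whose bit $1$ is the
least significant. At an inner node with transition $(q,a,b,q',q'')$, it makes
one of the moves below and goes to either child. A move requires the counter to
match a test in $\{0,1,\any\}^m$, where $\any$ matches both bits, and it flips
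a set of bits.
\[\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\text{change of mode} & \text{condition} & \text{test} & \text{flip}\\\hline
\wait\to\wait,~~\wait\to b & & \any^m & \emptyset\\
\mu\to\mu & \mu\in\Gamma\cup\{\init\},~j\in[1,m] & 1^{j-1}\,0\,\any^{m-j} & [1,j]\\
\init\to\done & a\neq\Box & \any^m & \emptyset\\
\mu\to\done & \mu\in\Gamma\setminus\{a\} & 1^m & \emptyset\\
\done\to\done & & \any^m & \emptyset
\end{array}\]
The checker \emph{succeeds} once it is in mode $\done$. The second line
increments the counter, and is disabled when the counter is $N-1$.

Start the checker at the root with counter $0$. In mode $\init$, the counter
equals the depth, so the checker can report exactly the faults at depth less
than $N$. In mode $\wait$, it may pick a node at any depth $d$ and remember the
symbol written there. The counter is then $0$ at depth $d+1$ and $N-1$ at depth
$d+N$, where the remembered symbol is compared with the one read. Hence
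\emph{a trace has a faulty node if and only if the checker can succeed from the
root, with counter $0$, in mode $\init$ or $\wait$}.

\subsection{The Reduction}

Fix a port $p$, write $\edge{x}{y}$ for $\langle x.p,y.p\rangle$, and let
$K=2m$. All tuples below have length $K$. For $J\subseteq[1,m]$, let $\bar x^J$
be $\bar x$ with the entries $i$ and $m+i$ exchanged for each $i\in J$.

Number the pairs $(\theta,e)\in T\times\{0,1\}$ from $1$ to $2|T|$. The
\emph{tag} of the $j$-th pair is a directed path with $j$ components. It is
defined by the predicate $\pred{Tag}_{\theta,e}=\pred{P}_j$, where
\[\pred{P}_1(x)\leftarrow[x],\qquad
\pred{P}_{j+1}(x)\leftarrow\exists y~.~[x]*\edge{x}{y}*\pred{P}_j(y).\]
The predicate $\pred{Tag}_{\theta,\any}$ has the rules of both
$\pred{Tag}_{\theta,0}$ and $\pred{Tag}_{\theta,1}$. For $\theta\in T$ and
$e\in\{0,1,\any\}^K$, we use the abbreviations
\begin{align*}
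\mathit{clique}(\bar x)&=\bigsep_i\,[x_i]~*~\bigsep_{i\neq j}\,\edge{x_i}{x_j}\\
\mathit{link}(\bar x,\bar y)&=\bigsep_i\,\edge{x_i}{y_i}~*~\bigsep_{i,j}\,\edge{y_j}{x_i}\\
\mathit{node}_{\theta,e}&=\mathit{clique}(\bar x)*\mathit{link}(\bar x,\bar y)*\mathit{link}(\bar x,\bar z)
*\bigsep_i\,\big(\edge{x_i}{g_i}*\pred{Tag}_{\theta,e_i}(g_i)\big)
\end{align*}
The SID has the following rules, for each transition $\theta=(q,a,b,q',q'')$
and each move $\mu\to\mu'$ for $\theta$, with test $e$ and flip $F$:
\begin{align*}
\A_{q_f}(\bar x)&\leftarrow\mathit{clique}(\bar x) &
\A_q(\bar x)&\leftarrow\exists\bar y\bar z\bar g~.~\mathit{node}_{\theta,0^m1^m}*\A_{q'}(\bar y)*\A_{q''}(\bar z)\\
\B_{\done}(\bar x)&\leftarrow\mathit{clique}(\bar x) &
\B_\mu(\bar x)&\leftarrow\exists\bar y\bar z\bar g~.~\mathit{node}_{\theta,e\any^m}*\B_{\mu'}(\bar y^F)*\B_{\done}(\bar z)
\end{align*}
Let $\A=\A_{q_0}$, and let $\B$ have the rules of both $\B_{\init}$ and
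$\B_{\wait}$.

Each of these rules creates $K$ components, so we replace it by an equivalent
chain of $K$ rules, using fresh predicates. The $i$-th rule of the chain
contains $[x_i]$ and the interaction atoms that involve $x_i$ but none of
$x_1,\dots,x_{i-1}$. It also quantifies $g_i$ and contains its tag atom. The
first rule quantifies $\bar y$ and $\bar z$. For $i<K$, the $i$-th rule calls
the next predicate on $(x_{i+1},\dots,x_K,\bar y,\bar z)$, and the last rule
makes the two remaining calls. For the clique rules, omit everything that
concerns $\bar y$, $\bar z$ and $\bar g$.

The resulting SID $\Delta$ is built in polynomial time and is progressing. It
is connected, because $x_i$ shares an interaction with $x_{i+1}$, with $g_i$
and with every $y_j$ and $z_j$. It is e-restricted, because it has no
disequalities. We continue to reason with the unsplit rules.

The models of $\A(\bar x)$ are exactly the following encodings of traces, with
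arbitrary states. Each node $v$ becomes a \emph{block} $\bar v$ of $K$
components, which forms a clique and is linked to the blocks of the children of
$v$. If $v$ carries a transition $\theta$, then $v_i$ points to a tag
$(\theta,0)$ for $i\leq m$, and to a tag $(\theta,1)$ for $i>m$. The tuple
$\bar x$ denotes the block of the root. These models have degree at most
$5K+2$, so $\Bnd[\Delta,\A]$ has a positive answer.

Given such an encoding, let $\gamma_v$ consist of the blocks and tags of the
subtree of $v$, with the interactions among them.

\begin{lemma}\label{lem:simulation}
For every node $v$, mode $\mu$ and set $J\subseteq[1,m]$, the configuration
$\gamma_v$ satisfies $\B_\mu(\bar v^J)$ if and only if the checker can succeed
from $v$, in mode $\mu$, with the counter whose $1$-bits are $J$.
\end{lemma}
\begin{proof}
By induction on the height of $v$. If $v$ is a leaf, then $\gamma_v$ is a bare
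clique and both sides say that $\mu=\done$. Let $v$ have children $v'$ and
$v''$. Then the clique rule does not apply. Consider the rule for a move
$\mu\to\mu'$, with transition $\theta$, test $e$ and flip $F$, and let
$\bar x=\bar v^J$.

Suppose that the body of this rule holds in $\gamma_v$. By (R3) and
Lemma~\ref{lem:below}, the model of each predicate atom in the body is
connected, and its interactions involve only its own components. So the
interactions that touch $\bar v$ are exactly those written in the rule, and the
models of the predicate atoms are the connected parts that remain when $\bar v$
is deleted. These parts are the $K$ tags, $\gamma_{v'}$ and $\gamma_{v''}$.

It follows that $y_i$ and $z_i$ are the two components outside $\bar v$ that
are joined to $x_i$ in both directions, and that $g_i$ is the start of the tag
of $x_i$. All the $y_i$ belong to one connected part. Hence $\bar y$ and
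$\bar z$ are the blocks of the two children, in either order, each permuted by
$J$. Conversely, both of these choices account exactly for the interactions
that touch $\bar v$, because $\mathit{clique}$ and $\mathit{link}$ are
invariant under a simultaneous permutation of their tuples.

It remains to evaluate the predicate atoms for such a choice. For $i\leq m$,
the tag of $x_i$ has bit $1$ exactly when $i\in J$. So the tag atoms hold if
and only if $v$ carries $\theta$ and the counter matches $e$. The atom
$\B_{\done}(\bar z)$ holds by the induction hypothesis. The tuple $\bar y^F$ is
the block of the chosen child, permuted by the symmetric difference of $J$ and
$F$. By the induction hypothesis, $\B_{\mu'}(\bar y^F)$ holds if and only if
the checker can succeed from that child after the move. This proves the claim
for $\mu\neq\done$. For $\mu=\done$, both sides are true, by the move
$\done\to\done$. \qed
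\end{proof}

We can now state the main result, which contains all the upper and lower bounds
of the entailment theorem of \cite{BBI22}.

\begin{theorem}\label{thm:main}
For progressing and connected SIDs, $\Entl^{k,\ell}[\Delta,\A,\B]$ is in
\EXP{2} for all $k,\ell\leq\infty$. The problems
$\Entl^{\infty,\ell}[\Delta,\A,\B]$, for $\ell\geq2$, and $\Entl[\Delta,\A,\B]$
are \EXP{2}-complete. They remain so if $\Delta$ is also e-restricted and
$\Bnd[\Delta,\A]$ has a positive answer.
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper}. The instance built above
from a cyclic machine $M$ meets all the stated restrictions and uses only
interactions of size two. By Lemma~\ref{lem:simulation}, applied at the root
with $J=\emptyset$, the encoding of a trace satisfies $\B(\bar x)$ if and only
if the trace has a faulty node. So the entailment holds if and only if $M$ does
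not accept. The lower bounds follow from Lemma~\ref{lem:machine}, since \EXP{2}
is closed under complement. \qed
\end{proof}

The condition $\ell\geq2$ is implicit in \cite{BBI22}: if all interactions have
size one, then the body of a progressing and connected rule contains no
predicate atom.

\section{Conclusions and Future Work}

Entailment between progressing and connected predicates is \EXP{2}-complete,
whether or not the degree of the models is bounded. The upper bound rests on
one fact: along any subtree of one derivation, its differences from a second
derivation cancel, except at the arguments of the atom derived there.

Our lower bound uses predicates of unbounded arity, so it does not settle the
exact complexity for fixed $k$. It would also be interesting to see whether
sums and brackets simplify the procedures of \cite{EIP21a,MPZ23} for Separation
Logic, where a variable need not denote a cell allocated further down in the
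derivation.

\end{document}
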